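\documentclass{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\vstart}{\mathsf{start}}
\newcommand{\hold}{\mathsf{hold}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\Mahler}{\textup{\textsc{Mahler}}}

\title{Hiding Counters in the Powers of $3/2$:\\
the Simultaneous Mahler Problem is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mahler's problem asks for a positive real $\xi$ such that, for every $n$, the
first decimal digit after the point of $\xi(3/2)^n$ is at most $4$. It has been
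open since 1968 and is often compared with the Collatz problem. Conway showed
that a natural generalization of the latter is undecidable. His construction
needs many multipliers, whereas Mahler's problem has only one. In this paper we
consider the simultaneous version of Mahler's problem, in which the digits of
several numbers $\xi_1(3/2)^n,\dots,\xi_d(3/2)^n$ are subject to a joint
constraint. We show that it is undecidable. More generally, the simultaneous
problem in a rational base greater than $1$ is decidable if and only if the base
is an integer.
\end{abstract}

\section{Introduction}

A \emph{Z-number} is a real $\xi>0$ such that the fractional part of
$\xi(3/2)^n$ lies in $[0,1/2)$ for all $n\ge0$. Mahler~\cite{mahler} proved that
there are at most countably many Z-numbers and asked whether there are any. The
question is still open, and it has grown into a more general one: given coprime
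$p>q\ge2$, which finite unions of intervals contain a whole orbit
$\xi(p/q)^n$ modulo~$1$? Flatto, Lagarias and Pollington~\cite{flp} showed that
no subinterval of $[0,1)$ of length less than $1/p$ does. Sets that do contain an
orbit were found by Tijdeman~\cite{tijdeman}, by Pollington~\cite{pollington},
and by Akiyama, Frougny and Sakarovitch~\cite{afs}. Kari and Kopra~\cite{kk}
showed that size alone does not decide the matter: there are such unions of
arbitrarily small measure which contain an orbit, and others of measure
arbitrarily close to $1$ which contain none. See~\cite{bugeaud} for a survey
and~\cite{lz,stephan} for recent work. No general criterion is known.

The \emph{Collatz problem} is a close relative of Mahler's~\cite{lagarias}, and
there the absence of a general criterion has an explanation. Conway~\cite{conway}
proved that Collatz-like maps can simulate arbitrary programs, and Kurtz and
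Simon~\cite{ks} deduced that the generalized Collatz problem is undecidable. To
our knowledge no theorem of this kind is known for Mahler's problem, in any
dimension. Conway's method does not apply, because it updates a counter by
choosing among several multipliers. Several multipliers are also used in the
undecidability proofs for self-affine sets~\cite{jk} and for discounted-sum
automata~\cite{bh}. In Mahler's problem the same multiplication is applied at
every step, and there is neither a finite control nor an initial state. There is
a further obstacle. A reduction must exclude orbits that linger forever in an
unintended region, and this is precisely the kind of statement that nobody can
prove for $[0,1/2)$.

We prove an analogue of Conway's theorem for the \emph{simultaneous Mahler
problem} in base $\beta$. The input is a set $P$ of $d$-tuples of digits in
$\{0,\dots,m-1\}$. The question is whether there are positive reals
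$\xi_1,\dots,\xi_d$ such that, for every $n\ge0$, the first $m$-ary digits after
the point of $\xi_1\beta^n,\dots,\xi_d\beta^n$ form a tuple of $P$. Mahler's
question is the instance $\beta=3/2$, $m=10$, $d=1$, $P=\{0,1,2,3,4\}$. We obtain
the following results.
\begin{itemize}
\item First, we show that orbits in a non-integer rational base can simulate
  two-counter machines, when they are supervised by a finite graph
  (Theorem~\ref{thm:sim}). A counter is stored as the ratio of two very small
  distances to the nearest integer. Both distances are multiplied by $\beta$ at
  each step, so their ratio is preserved. Lingering is excluded by
  \emph{timers}: a non-zero orbit can stay close to the integers for as long as
  we wish, but not forever.
\item Second, we remove the graph by writing its path into the digits of further
  coordinates. It follows that the simultaneous Mahler problem is undecidable in
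  every non-integer rational base $p/q>1$ (Theorem~\ref{thm:main}). This holds
  for a fixed dimension $d$, and it also holds for the fixed modulus
  $m=2(p+q)$. In base $3/2$ the latter means ordinary decimal digits. As a
  consequence, some instances have no solution although this cannot be proved
  (Corollary~\ref{cor:indep}).
\item Finally, we observe that the problem is decidable in integer bases
  (Theorem~\ref{thm:int}). This completes the classification of the rational
  bases (Corollary~\ref{cor:dich}).
\end{itemize}
Our instances have large dimension. We do not settle the decidability of the case
$d=1$, and our results do not say whether Z-numbers exist.

\section{Preliminaries}

\paragraph*{Digits.}
Let $\T=\R/\Z$. For $x$ in $\R$ or $\T$, we denote by $\langle x\rangle$ its
representative modulo $1$ in $[-1/2,1/2)$, and we let
$\|x\|=|\langle x\rangle|$. For $m\ge2$, the \emph{digit} of $x$ is
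$\dig_m(x)=\lfloor mx\rfloor \bmod m$. This is the first digit of the fractional
part of $x$ in base $m$. We call $\dig_2(x)$ the \emph{bit} of $x$. Digits and
bits of vectors are taken componentwise.

\paragraph*{Instances and solutions.}
Fix a rational $\beta>1$. An \emph{instance} is a triple $(d,m,P)$ with $d\ge1$,
$m\ge2$ and $P\subseteq\{0,\dots,m-1\}^d$. A \emph{solution} is a vector
$\xi\in\R^d$ with all coordinates positive such that
\[
  \dig_m(\xi\beta^n)\in P\qquad\text{for all } n\ge0 .
\]
The problem $\Mahler(\beta)$ is to decide whether a given instance has a
solution. Replacing $\xi$ by $m\xi$ turns it into the same question about the
integer parts $\lfloor\xi_i\beta^n\rfloor$ modulo $m$. We refer to $n$ as
\emph{time}. Except in Section~\ref{sec:int}, we assume that $\beta=p/q$ with
$p>q\ge2$ coprime.

\paragraph*{Windows and tracks.}
A \emph{window} $[a,b]$ is a finite non-empty interval of integers, possibly
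negative. A \emph{track} on $[a,b]$ is a sequence $x_a,\dots,x_b$ in $\T$ with
$qx_{n+1}=px_n$ for $a\le n<b$. For every real $\theta$, the sequence
$\theta\beta^n \bmod 1$ is a track. Tracks can be translated in time, and two
tracks that agree at a common endpoint can be concatenated. Since $\T$ is
divisible, a track can be extended to any larger window.

\paragraph*{Linear forms.}
A \emph{form} is a non-zero linear form $\ell$ with integer coefficients. It can
be evaluated over $\R$ and over $\T$. We write $\ell^+$ for the sum of its
positive coefficients and $\ell^-$ for the absolute value of the sum of its
negative ones. Its \emph{weight} is $|\ell|=\ell^++\ell^-$.

\paragraph*{Counter machines.}
A \emph{two-counter machine} $M$ has a finite set of locations, an initial
location $s_I$, a final location $s_F$, and a finite set of transitions
$(s,\mathit{op},s')$. The operation $\mathit{op}$ is one of $\mathsf{inc}_r$,
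$\mathsf{dec}_r$ and $\mathsf{zero}_r$, with $r\in\{1,2\}$. A
\emph{configuration} $(s,c)$ consists of a location and counter values
$c=(c_1,c_2)\in\mathbb{N}^2$. The operation $\mathsf{inc}_r$ increments $c_r$.
The operation $\mathsf{dec}_r$ requires $c_r>0$ and decrements $c_r$. The
operation $\mathsf{zero}_r$ requires $c_r=0$ and changes nothing. We write
$\delta(t)\in\Z^2$ for the effect of transition $t$ on the counters. The machine
\emph{accepts} $K\in\mathbb{N}$ if some configuration with location $s_F$ is
reachable from $(s_I,(K,0))$.

There is a fixed machine whose set of accepted numbers is
$\Sigma^0_1$-complete~\cite[Ch.~14]{minsky}. Hence it is also
$\Sigma^0_1$-complete to decide whether a given machine accepts $0$.

\section{Orbits in a Rational Base}\label{sec:orbits}

Our reduction relies on two opposite properties of the orbits $\xi\beta^n$. They
are rigid while they stay close to the integers. On the other hand, they can be
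prescribed freely on windows that are far enough apart. The proofs of
Lemmas~\ref{lem:track}--\ref{lem:signal} are given in
Appendix~\ref{app:orbits}.

\subsection{Orbits near the integers}

The following facts are classical (see, e.g.,~\cite{bugeaud}).

\begin{lemma}\label{lem:rigid}
Let $\xi\in\R$.
\begin{enumerate}
\item If $\|\xi\beta^n\|$ and $\|\xi\beta^{n+1}\|$ are both less than $1/(p+q)$,
  then $\langle\xi\beta^{n+1}\rangle=\beta\langle\xi\beta^n\rangle$.
\item If $\xi\ne0$ and $m\ge1$, then $m\xi\beta^n\in\Z$ for only finitely many
  $n\ge0$.
\item If $\|\xi\beta^n\|<1/(p+q)$ for all large $n$, then $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi\beta^n=A_n+e_n$ with $e_n=\langle\xi\beta^n\rangle$. Then
$pe_n-qe_{n+1}=qA_{n+1}-pA_n$ is an integer. Under the hypothesis of item~1 its
absolute value is less than $1$, so it is $0$.

For item~2, suppose that $m\xi\beta^n\in\Z$ for some $n$. Then $m\xi=a/b$ with
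non-zero integers $a,b$. For every such $n$, the number $q^n$ divides $ap^n$ and
therefore divides $a$. This bounds $n$.

For item~3, item~1 gives $e_{n+j}=\beta^je_n$ for all large $n$ and all $j\ge0$.
As $e_{n+j}$ is bounded, $e_n=0$ for all large $n$. Item~2 then gives $\xi=0$.
\end{proof}

\subsection{Prescribing orbits}

Every track is a piece of an orbit, and a long track can join almost any two
points.

\begin{lemma}\label{lem:track}
The following hold.
\begin{enumerate}
\item For every track $x$ on $[a,b]$ there is $\theta\in\R$ such that
  $\xi\beta^n\equiv x_n \pmod 1$ for all $n\in[a,b]$ and all
  $\xi\in\theta+(q^b/p^a)\Z$.
\item Let $a<b$, let $y\in\T$, and let $I\subseteq\T$ be an open arc of length
  greater than $p^{-(b-a)}$. Then there is a track $x$ on $[a,b]$ with $x_a\in I$
  and $x_b=y$.
\end{enumerate}
\end{lemma}

One orbit can approximately follow infinitely many tracks, provided that each
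window is preceded by a long enough gap. The proof uses nested intervals, the
usual tool for constructing such orbits~\cite{tijdeman,pollington}.

\begin{lemma}\label{lem:splice}
Let $0<\eta\le1$, and let $[a_j,b_j]$, for $j\ge0$, be windows with
\[
  \eta\,\beta^{\,a_{j+1}-b_j}\ \ge\ 2\,q^{\,b_{j+1}-a_{j+1}}
  \qquad\text{for all } j\ge0 .
\]
Let $x^j$ be a track on $[a_j,b_j]$. Then there are arbitrarily large reals $\xi$
such that $\|\xi\beta^n-x^j_n\|\le\eta$ for all $j\ge0$ and all $n\in[a_j,b_j]$.
\end{lemma}

Lemma~\ref{lem:splice} controls a coordinate only part of the time. By letting
several coordinates take turns, we can transmit an arbitrary symbol at
\emph{every} time.

\begin{lemma}\label{lem:signal}
Given a non-empty finite set $V$, one can compute $\nu\ge1$ and a map
$f:\{0,1\}^\nu\to V$ with the following property. For every sequence
$v_0v_1\cdots$ in $V$ there is $w\in\R^\nu$, with all coordinates positive, such
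that $f(\dig_2(w\beta^n))=v_n$ for all $n\ge0$. The number $\nu$ depends only on
$\beta$ and $|V|$.
\end{lemma}

\section{Simulating Counter Machines}\label{sec:sim}

In this section we allow ourselves a finite control, and tests on linear forms.
Both are removed in Section~\ref{sec:digits}.

Fix an integer $m\ge2(p+q)$ and a finite, linearly ordered set $X$ of variables.
A \emph{test} is an expression $\near(x)$ with $x\in X$, or $\pos(\ell)$ with
$\ell$ a form over $X$. A point $y\in\T^X$ satisfies
\[
  \near(x)\ \text{ if }\ \|y_x\|<1/m,
  \qquad\qquad
  \pos(\ell)\ \text{ if }\ 0<\langle\ell(y)\rangle<1/m .
\]
A \emph{guarded graph} is a finite directed graph $(V,E)$ in which every vertex
carries a finite set of tests, its \emph{guard}. There is no initial vertex. A
vector $\xi\in\R^X$ \emph{follows} an infinite path $v_0v_1\cdots$ if
$\xi\beta^n$ satisfies the guard of $v_n$ for all $n\ge0$. A \emph{solution} of
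the graph is a vector with all coordinates positive that follows some path.

Let $\sigma(\ell)\in\{-1,1\}$ be the sign of the last non-zero coefficient of
$\ell$. A solution $\xi$ is \emph{ordered} if $\sigma(\ell)\ell(\xi)>0$ for every
form $\ell$ that occurs in a guard. We will need this property in order to
represent forms by positive numbers.

\begin{theorem}\label{thm:sim}
Given a two-counter machine $M$, a number $K\ge0$ and
$m\ge\max\{2(p+q),K+2\}$, one can compute a guarded graph $G$ such that:
\begin{itemize}
\item if $M$ accepts $K$, then $G$ has an ordered solution;
\item if $G$ has a solution, then $M$ accepts $K$.
\end{itemize}
The numbers of variables, vertices and tests of $G$ depend only on $M$ and
$\beta$. All its forms have weight at most $\max\{3,K+1\}$.
\end{theorem}

We first describe the idea. The distance from one coordinate $u$ to the nearest
integer serves as a unit, and counters are measured in this unit. We can only
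prescribe orbits approximately, so we store bounds on the counters instead of
their exact values. Specifically, we store a lower bound on each of
$c_1,-c_1,c_2,-c_2$. (Keeping both a counter and its negation is a standard way
to cope with one-sided tests; see, e.g.,~\cite{cdrr}.) A stored value cannot be
modified. We therefore use two \emph{banks} of coordinates: while one bank holds
the current bounds, the other is left free, so that it can move to the next ones.

Formally, let $J=\{1,-1,2,-2\}$, and for $c\in\Z^2$ put $c_{-r}=-c_r$. Let
$c^0=(K,0)$. Let $k\ge2$ be the least integer with $\beta^{k-1}>q$. The variables
are the unit $u$, the bank variables $z_{g,j}$ for $g\in\{0,1\}$ and $j\in J$,
and the timers $\tau_0,\dots,\tau_{k-1}$. We abbreviate the four tests
$\near(z_{g,j})$, $j\in J$, by $\near(z_g)$. The vertices and their guards are
listed below, where $s$ ranges over locations, $t$ over transitions, $g$ over
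$\{0,1\}$ and $i$ over $\{0,\dots,k-1\}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Vertex & Guard\\ \hline
$\vstart$ & $\near(\tau_0)$, $\near(u)$, $\near(z_0)$, $\pos(u)$,
  and $\pos(c^0_ju-z_{0,j})$ for all $j\in J$\\ \hline
$\hold(s,g)$ & $\near(\tau_0)$, $\near(u)$, $\near(z_g)$\\ \hline
$\step(t,g)$ & $\near(\tau_0)$, $\near(u)$, $\near(z_0)$, $\near(z_1)$,\\
 & $\pos(z_{g,j}+\delta(t)_ju-z_{1-g,j})$ for all $j\in J$,\\
 & $\pos(z_{g,r})$ if the operation of $t$ is $\mathsf{dec}_r$,\\
 & $\pos(z_{g,-r}+u)$ if the operation of $t$ is $\mathsf{zero}_r$\\ \hline
$\idle_i$ & $\near(\tau_i)$
\end{tabular}
\end{center}
The edges are as follows (see Figure~\ref{fig:graph}).
\begin{itemize}
\item Every $\hold$ vertex and every $\idle$ vertex has a self-loop.
\item There is an edge $\vstart\to\hold(s_I,0)$.
\item For every transition $t=(s,\mathit{op},s')$ and every $g$, there are edges
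  $\hold(s,g)\to\step(t,g)\to\hold(s',1-g)$.
\item For every $g$, there is an edge $\hold(s_F,g)\to\idle_0$.
\item There are edges $\idle_0\to\idle_1\to\dots\to\idle_{k-1}\to\vstart$.
\end{itemize}
The claims about sizes and weights in Theorem~\ref{thm:sim} are immediate. The
two implications are Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

\begin{figure}
\begin{center}
\begin{tikzpicture}[>=stealth,box/.style={draw,rounded corners,minimum height=6mm}]
  \node[box](s) at (0,0){$\vstart$};
  \node[box](h) at (2.4,0){$\hold$};
  \node[box](t) at (2.4,1.3){$\step$};
  \node[box](a) at (4.8,0){$\idle_0$};
  \node[box](b) at (7.4,0){$\idle_1$};
  \node[box](c) at (9.8,0){$\idle_2$};
  \draw[dashed] (-0.8,-1.1) rectangle (5.7,1.8);
  \node at (-0.35,1.45){$V_0$};
  \path[->] (s) edge (h)
    (h) edge[bend left] (t) (t) edge[bend left] (h)
    (h) edge node[above]{$s_F$} (a)
    (a) edge (b) (b) edge (c)
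    (h) edge[loop below] (h) (a) edge[loop below] (a)
    (b) edge[loop below] (b) (c) edge[loop above] (c);
  \draw[->] (c) -- (9.8,-1.5) -- (0,-1.5) -- (s);
\end{tikzpicture}
\caption{Shape of the guarded graph for $\beta=3/2$, where $k=3$. The timer
$\tau_0$ forces the path to leave the dashed box, which it can only do by
completing a run of the machine.}
\label{fig:graph}
\end{center}
\end{figure}

\begin{lemma}\label{lem:sound}
If $G$ has a solution, then $M$ accepts $K$.
\end{lemma}

\begin{proof}
Let $\xi$ be a solution that follows $v_0v_1\cdots$. For $x\in X$, write
$x[n]=\langle\xi_x\beta^n\rangle$. We use two observations.
\begin{itemize}
\item[(A)] If $\near(x)$ is in the guards of both $v_n$ and $v_{n+1}$, then
  $x[n+1]=\beta\,x[n]$. This is item~1 of Lemma~\ref{lem:rigid}.
\item[(B)] If $\pos(\ell)$ is in the guard of $v_n$, then the real number
  obtained by evaluating $\ell$ at $(x[n])_{x\in X}$ is positive. Indeed, the
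  same guard contains $\near(x)$ for every variable $x$ of $\ell$, and
  $|\ell|\le m-1$. So this number has absolute value less than $1-1/m$, and it is
  congruent modulo $1$ to a number in $(0,1/m)$.
\end{itemize}

Let $V_i=\{\idle_i\}$ for $1\le i<k$, and let $V_0$ consist of all other
vertices. Every vertex of $V_i$ has $\near(\tau_i)$ in its guard, and
$\xi_{\tau_i}\ne0$. By item~3 of Lemma~\ref{lem:rigid}, the path cannot remain in
any $V_i$ forever. The only edge leaving $V_i$ goes to $V_{(i+1)\bmod k}$. Hence
the path visits $\vstart$ at some time, and later visits $\idle_0$. Until the
first such visit it moves through $\hold$ and $\step$ vertices only, and the last
of these is of the form $\hold(s_F,g)$.

We claim that along this stretch, whenever $v_n=\hold(s,g)$, there is a
configuration $(s,c)$ reachable from $(s_I,c^0)$ such that
\begin{equation}\label{eq:inv}
  u[n]>0\qquad\text{and}\qquad z_{g,j}[n]<c_j\,u[n]\quad\text{for all } j\in J .
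\end{equation}
The lemma follows by applying the claim to the last $\hold$ vertex.

By (B), the inequalities~\eqref{eq:inv} hold at $\vstart$, with $g=0$ and
$c=c^0$. By (A), they are preserved along any edge both of whose ends test
$\near(u)$ and $\near(z_g)$. This covers the edge from $\vstart$, the self-loops,
and the edges from $\hold(s,g)$ to $\step(t,g)$. Suppose then that
$v_n=\step(t,g)$ with $t=(s,\mathit{op},s')$, and that~\eqref{eq:inv} holds for a
reachable configuration $(s,c)$.

If $\mathit{op}=\mathsf{dec}_r$, then (B) gives $0<z_{g,r}[n]<c_ru[n]$, so
$c_r>0$. If $\mathit{op}=\mathsf{zero}_r$, then (B) gives
$-u[n]<z_{g,-r}[n]<-c_ru[n]$, so $c_r<1$ and thus $c_r=0$. In all cases $t$ is
enabled in $(s,c)$. Finally, by (B),
\[
  z_{1-g,j}[n]<z_{g,j}[n]+\delta(t)_ju[n]<(c_j+\delta(t)_j)\,u[n]
  \qquad\text{for all } j\in J .
\]
So~\eqref{eq:inv} holds for bank $1-g$ and the reachable configuration
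$(s',c+\delta(t))$. By (A) it still holds at the next vertex, which is
$\hold(s',1-g)$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $M$ accepts $K$, then $G$ has an ordered solution.
\end{lemma}

\begin{proof}
Let $(s_0,c^0),\dots,(s_h,c^h)$ be a run with $s_0=s_I$ and $s_h=s_F$, using the
transitions $t_1,\dots,t_h$. We first build tracks that simulate this run once.
We then repeat them forever by means of Lemma~\ref{lem:splice}.

Let $C$ be one more than the largest counter value in the run, and let
$\kappa=1/(h+1)$. For $0\le i\le h$ and $j\in J$, define the open interval
\[
  I_{i,j}=\bigl(c^i_j-(i+1)\kappa,\ c^i_j-i\kappa\bigr)\subseteq(-C,C).
\]
For $n\le0$, let $\varepsilon_n=\beta^n/(m(C+2))$.

\smallskip\noindent\emph{Choosing the times.}
We choose $n_0<n_1<\dots<n_{h+1}=0$ from right to left, so that
\begin{equation}\label{eq:gap}
  n_{i+1}-n_i\ge2\qquad\text{and}\qquad p^{-(n_{i+1}-n_i)}<\kappa\,\varepsilon_{n_i}
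  \qquad\text{for } 0\le i\le h .
\end{equation}
This is possible. With $\gamma=n_{i+1}-n_i$ we have
$\varepsilon_{n_i}=\varepsilon_{n_{i+1}}(q/p)^\gamma$. So the second condition
reads $q^{-\gamma}<\kappa\,\varepsilon_{n_{i+1}}$, which holds for large $\gamma$
because $q\ge2$.

\smallskip\noindent\emph{Choosing the tracks.}
The track of $u$ on $[n_0,0]$ is $(\varepsilon_n)$. For $i=h,h-1,\dots,0$ and
each $j\in J$, we pick a number $\rho_{i,j}\in I_{i,j}$ and let the track of
$z_{i\bmod2,\,j}$ be $(\rho_{i,j}\varepsilon_n)$ on $[n_i,n_{i+1}]$. For
$i\ge h-1$ the choice is arbitrary. For $i\le h-2$, the interval
$\varepsilon_{n_{i+1}}I_{i,j}$ has length $\kappa\,\varepsilon_{n_{i+1}}$.
By~\eqref{eq:gap} and item~2 of Lemma~\ref{lem:track}, there is a track on
$[n_{i+1},n_{i+2}]$ that starts in this interval and ends at
$\rho_{i+2,j}\varepsilon_{n_{i+2}}$. We use this track for $z_{i\bmod2,\,j}$, and
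define $\rho_{i,j}$ so that its first point is
$\rho_{i,j}\varepsilon_{n_{i+1}}$. The pieces for each bank variable fit together
into one track, which we extend arbitrarily to all of $[n_0,0]$.

\smallskip\noindent\emph{Checking the guards.}
Consider the following finite path. It is at $\vstart$ at time $n_0$, and at
$\step(t_i,(i-1)\bmod2)$ at time $n_i$ for $1\le i\le h$. It is at
$\hold(s_i,i\bmod2)$ at all times strictly between $n_i$ and $n_{i+1}$, and at
$\hold(s_h,h\bmod2)$ at time $0$. We check that the tracks satisfy all guards on
this path, apart from $\near(\tau_0)$.

The $\near$ tests hold because $C\varepsilon_n<1/m$. Each form tested at time $n$
evaluates to $\varepsilon_n$ times one of the following numbers:
\begin{itemize}
\item at $\vstart$, either $1$ or $c^0_j-\rho_{0,j}\in(0,\kappa)$;
\item at step $i$, the number $\rho_{i-1,j}+\delta(t_i)_j-\rho_{i,j}\in(0,2\kappa)$;
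\item if $t_i$ is a $\mathsf{dec}_r$ transition, the number $\rho_{i-1,r}$, which
  lies in $(0,C)$ since $c^{i-1}_r\ge1$ and $i\kappa<1$;
\item if $t_i$ is a $\mathsf{zero}_r$ transition, the number $\rho_{i-1,-r}+1$,
  which lies in $(0,1)$ since $c^{i-1}_r=0$ and $i\kappa<1$.
\end{itemize}
All these numbers lie in $(0,C+2)$, so the $\pos$ tests hold. Tests define open
sets, and finitely many are involved. Hence there is $\eta\in(0,1/(2m)]$ such
that they still hold when every point of every track is moved by at most $\eta$.

\smallskip\noindent\emph{Repeating the run.}
Let $N=-n_0$, and translate the finite path and the tracks to $[0,N]$. Since
$\beta^{k-1}>q$, we can choose $L\ge N+2$ such that
\begin{equation}\label{eq:L}
  \eta\,\beta^{kL-N}\ge2q^N\qquad\text{and}\qquad
  \eta\,\beta^{(k-1)L+1}\ge2q^{L-1}.
\end{equation}
Define an infinite path of period $kL$. It follows the finite path on $[0,N]$, is
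at $\idle_0$ on $[N+1,L-1]$, and is at $\idle_i$ on $[iL,(i+1)L-1]$ for
$1\le i<k$.

For $u$ and for each bank variable, apply Lemma~\ref{lem:splice} to the windows
$[0,N]+ekL$, $e\ge0$, each carrying a translate of the track of that variable.
For $\tau_i$, apply it to the windows $[iL,(i+1)L-1]+ekL$, $e\ge0$, each carrying
the zero track. The hypothesis of the lemma is~\eqref{eq:L}. The resulting vector
follows the path.

Each coordinate is chosen independently of the others and can be taken
arbitrarily large. We choose them in the order of $X$, each positive and so large
that its term dominates every form of $G$ in which it is the last variable. The
solution is then ordered.
\end{proof}

\section{Encoding Guarded Graphs by Digits}\label{sec:digits}

We now turn the guarded graph of Section~\ref{sec:sim} into a single constraint
on digits, which is the same at all times.

\begin{theorem}\label{thm:main}
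Let $\beta=p/q$ with $p>q\ge2$ coprime. The problem $\Mahler(\beta)$ is
$\Sigma^0_1$-hard, and hence undecidable. This remains true under either of the
following restrictions:
\begin{enumerate}
\item[(a)] the modulus is $m=2(p+q)$;
\item[(b)] the dimension $d$ is a suitable constant, depending only on $\beta$.
\end{enumerate}
\end{theorem}

A single digit gives only a rough idea of a number. However, a rough linear
relation that holds at all times must be exact. An \emph{equation} is a condition
$\ell=0$, where $\ell$ is a form with $\ell^+,\ell^-\ge1$. Its weight is
$|\ell|$. Let $P_\ell$ be the set of digit vectors $D$ such that
\[
  \ell(D)\equiv i\pmod m\qquad\text{for some integer } i\text{ with }
  -\ell^+<i<\ell^- .
\]

\begin{lemma}\label{lem:eq}
Let $\ell=0$ be an equation and let $m\ge(|\ell|-1)(p+q)$. A real vector $\xi$
satisfies $\ell(\xi)=0$ if and only if $\dig_m(\xi\beta^n)\in P_\ell$ for all
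$n\ge0$.
\end{lemma}

\begin{proof}
Fix $n$ and let $D=\dig_m(\xi\beta^n)$. Then $m\xi\beta^n\equiv D+F\pmod m$ for a
vector $F$ with entries in $[0,1)$. Consequently
\[
  m\,\ell(\xi)\beta^n\equiv\ell(D)+\ell(F)\pmod m,
  \qquad\text{where } -\ell^-<\ell(F)<\ell^+ .
\]

($\Rightarrow$) If $\ell(\xi)=0$, then $i=-\ell(F)$ is an integer, and it
witnesses $D\in P_\ell$.

($\Leftarrow$) Let $i$ witness $D\in P_\ell$. Then $1-\ell^+\le i\le\ell^--1$, so
$|i+\ell(F)|<|\ell|-1$. It follows that
$\|\ell(\xi)\beta^n\|<(|\ell|-1)/m\le1/(p+q)$. This holds for all $n$, so
$\ell(\xi)=0$ by item~3 of Lemma~\ref{lem:rigid}.
\end{proof}

Let $m\ge2(p+q)$ be even, and let $G=(V,E)$ be a guarded graph over $X$ for this
value of $m$. Take $\nu$ and $f$ from Lemma~\ref{lem:signal} for the set $V$. We
construct an instance $(d,m,P)$ with the following coordinates:
\begin{itemize}
\item the variables of $X$;
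\item for each occurrence of a test $\pos(\ell)$ in a guard, a variable $y_\ell$,
  with the equation $y_\ell=\sigma(\ell)\ell$;
\item variables $w_1,\dots,w_\nu$ and $w'_1,\dots,w'_\nu$, with the equations
  $qw'_i=pw_i$.
\end{itemize}

An equation may be too heavy for Lemma~\ref{lem:eq}, that is, its weight may
exceed $1+m/(p+q)$. In that case we \emph{split} it. We write it as an equality
between two non-empty sums of variables, with repetitions. As long as one side
has two terms $x,x'$, we replace them by a fresh coordinate $x''$ and add the
equation $x''=x+x'$. The resulting equations have weight at most $3$, so
Lemma~\ref{lem:eq} applies to them. They imply the original equation, and every
positive solution of the original equation extends to a positive solution of the
new ones.

As $m$ is even, the digit of a number determines its bit. So a digit vector $D$
determines two vertices: the image $v(D)$ under $f$ of the bits of $w$, and the
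image $v'(D)$ under $f$ of the bits of $w'$. Let $P$ be the set of digit vectors
$D$ such that:
\begin{enumerate}
\item[(P1)] $D\in P_\ell$ for every equation $\ell=0$, after splitting;
\item[(P2)] $(v(D),v'(D))\in E$;
\item[(P3)] for each test $\near(x)$ in the guard of $v(D)$, the digit of $x$ is
  $0$ or $m-1$;
\item[(P4)] for each test $\pos(\ell)$ in the guard of $v(D)$, the digit of
  $y_\ell$ is $0$ if $\sigma(\ell)=1$, and $m-1$ if $\sigma(\ell)=-1$.
\end{enumerate}
The set $P$ is computable from $G$ and $m$.

\begin{proposition}\label{pro:compile}
If $G$ has an ordered solution, then $(d,m,P)$ has a solution. If $(d,m,P)$ has a
solution, then $G$ has a solution.
\end{proposition}

\begin{proof}
Let $\xi$ be an ordered solution of $G$ that follows $v_0v_1\cdots$. Choose $w$
for this sequence by Lemma~\ref{lem:signal}. Give the remaining coordinates the
values dictated by the equations. All of them are positive; for the $y_\ell$,
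this is because $\xi$ is ordered. Let $D_n$ be the digit vector at time $n$.
Condition (P1) holds by Lemma~\ref{lem:eq}. Since $w'=\beta w$, we have
$v(D_n)=v_n$ and $v'(D_n)=v_{n+1}$, which gives (P2). Conditions (P3) and (P4)
hold because $\xi\beta^n$ satisfies the guard of $v_n$.

Conversely, take a solution of $(d,m,P)$, with digit vectors $D_n$, and let $\xi$
be its restriction to $X$. By (P1) and Lemma~\ref{lem:eq}, all equations hold
exactly. In particular $w'=\beta w$, so $v'(D_n)=v(D_{n+1})$. By (P2), the
vertices $v_n=v(D_n)$ form a path.

All coordinates are non-zero. By item~2 of Lemma~\ref{lem:rigid}, there is $n_0$
such that no coordinate of the orbit is a multiple of $1/m$ at any time
$n\ge n_0$. At such times, digit $0$ means $\langle\cdot\rangle\in(0,1/m)$, and
digit $m-1$ means $\langle\cdot\rangle\in(-1/m,0)$. By (P3), (P4) and the
equations $y_\ell=\sigma(\ell)\ell(\xi)$, the point $\xi\beta^n$ satisfies the
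guard of $v_n$ for all $n\ge n_0$. Hence $\xi\beta^{n_0}$ is a solution of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\ge\max\{2(p+q),K+2\}$ be even. By Theorem~\ref{thm:sim} and
Proposition~\ref{pro:compile}, we can compute from $M$, $K$ and $m$ an instance
with modulus $m$ that has a solution if and only if $M$ accepts $K$.

For (a), take $K=0$ and $m=2(p+q)$, and let $M$ vary.

For (b), fix a machine $M$ whose set of accepted numbers is
$\Sigma^0_1$-complete, and let $K$ vary. Take $m=2(K+p+q)(p+q)$. Every equation
has weight at most $\max\{4,K+2,p+q\}\le K+p+q$, so none is split. The dimension
is then $|X|+2\nu$ plus the number of occurrences of $\pos$ tests, and this does
not depend on $K$.
\end{proof}

\begin{corollary}\label{cor:indep}
Let $T$ be a recursively axiomatized theory that can express the statements
``the instance $(d,10,P)$ has no solution in base $3/2$'', and that proves no
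false statement of this form. Then some statement of this form is true but not
provable in $T$.
\end{corollary}

\begin{proof}
Otherwise the instances with $m=10$ and no solution could be enumerated by
searching through proofs. By case (a) of Theorem~\ref{thm:main}, the machines
that do not accept $0$ could then be enumerated as well, which is impossible.
\end{proof}

The lower bound of Theorem~\ref{thm:main} is within one level of the arithmetical
hierarchy of being optimal. The proof is in Appendix~\ref{app:upper}.

\begin{proposition}\label{pro:upper}
For $\beta=p/q$ with $p>q\ge2$ coprime, $\Mahler(\beta)$ belongs to $\Sigma^0_2$.
\end{proposition}

\section{Solving Integer Bases}\label{sec:int}

The hypothesis $q\ge2$ was used twice in Section~\ref{sec:sim}: to make the
timers expire, and to satisfy~\eqref{eq:gap}. It cannot be dropped. In an integer
base, the usual coding of orbits by paths in a finite graph gives an algorithm.

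\begin{theorem}\label{thm:int}
For every integer $\beta\ge2$, the problem $\Mahler(\beta)$ is decidable.
\end{theorem}

\begin{proof}
Given $(d,m,P)$, build a graph on $P$. For every $c\in\{0,\dots,\beta-1\}^d$, it
has an edge labelled $c$ from $D$ to $(\beta D+c)\bmod m$, whenever both vectors
are in $P$.

Write $m\xi\equiv D_0+F\pmod m$ with $D_0=\dig_m(\xi)$ and $F\in[0,1)^d$. Let
$F=\sum_{n\ge0}c^n\beta^{-n-1}$ be the standard expansion of $F$ in base $\beta$,
where the $c^n$ are vectors of base-$\beta$ digits. The vectors
$D_n=\dig_m(\xi\beta^n)$ then satisfy $D_{n+1}=(\beta D_n+c^n)\bmod m$. The
sequences $(c^n)$ that arise are exactly those in which no coordinate is
eventually always $\beta-1$. Moreover, adding $1$ to a coordinate of $\xi$ changes
no digit, so positivity is no restriction.

Hence there is a solution if and only if the graph has an infinite path on which
every coordinate of the label differs from $\beta-1$ infinitely often. This holds
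if and only if some strongly connected component contains, for every $i\le d$, an
edge whose label $c$ has $c_i\ne\beta-1$. The last condition is decidable.
\end{proof}

\begin{corollary}\label{cor:dich}
For a rational $\beta>1$, the problem $\Mahler(\beta)$ is decidable if and only if
$\beta$ is an integer.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{afs}
S.~Akiyama, C.~Frougny, and J.~Sakarovitch.
Powers of rationals modulo 1 and rational base number systems.
\emph{Israel J. Math.}, 168:53--91, 2008.

\bibitem{bh}
U.~Boker and G.~Hefetz.
On the comparison of discounted-sum automata with multiple discount factors.
In \emph{FoSSaCS}, 2023.

\bibitem{bugeaud}
Y.~Bugeaud.
\emph{Distribution Modulo One and Diophantine Approximation}.
Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{cdrr}
K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F. Raskin.
Looking at mean-payoff and total-payoff through windows.
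\emph{Inf. Comput.}, 242:25--52, 2015.

\bibitem{conway}
J.~H. Conway.
Unpredictable iterations.
In \emph{Proc. 1972 Number Theory Conference}, pages 49--52, Boulder, 1972.

\bibitem{flp}
L.~Flatto, J.~C. Lagarias, and A.~D. Pollington.
On the range of fractional parts $\{\xi(p/q)^n\}$.
\emph{Acta Arith.}, 70:125--147, 1995.

\bibitem{jk}
T.~Jolivet and J.~Kari.
Undecidable properties of self-affine sets and multi-tape automata.
In \emph{MFCS}, 2014.

\bibitem{kk}
J.~Kari and J.~Kopra.
Cellular automata and powers of $p/q$.
\emph{RAIRO Theor. Inform. Appl.}, 51:191--204, 2017.

\bibitem{ks}
S.~A. Kurtz and J.~Simon.
The undecidability of the generalized Collatz problem.
In \emph{TAMC}, 2007.

\bibitem{lagarias}
J.~C. Lagarias.
The $3x+1$ problem and its generalizations.
\emph{Amer. Math. Monthly}, 92:3--23, 1985.

\bibitem{lz}
Q.~Lu and W.~Zheng.
Fractional parts of powers of negative rationals.
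arXiv:2603.16794, 2026.

\bibitem{mahler}
K.~Mahler.
An unsolved problem on the powers of $3/2$.
\emph{J. Austral. Math. Soc.}, 8:313--321, 1968.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{pollington}
A.~D. Pollington.
Progressions arithm\'etiques g\'en\'eralis\'ees et le probl\`eme des $(3/2)^n$.
\emph{C. R. Acad. Sci. Paris}, 292:383--384, 1981.

\bibitem{stephan}
R.~Stephan.
Superlinear complexity of the $(3/2)^n$ steering word.
arXiv:2607.11648, 2026.

\bibitem{tijdeman}
R.~Tijdeman.
Note on Mahler's $3/2$-problem.
\emph{K. Norske Vidensk. Selsk. Skr.}, 16:1--4, 1972.

\end{thebibliography}

\appendix

\section{Missing proofs from Section~\ref{sec:orbits}}\label{app:orbits}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
For $n\in[a,b]$ we have $(q^b/p^a)\beta^n=q^{b-n}p^{n-a}\in\Z$. So for item~1 it
is enough to find one $\theta$ with $\theta\beta^n\equiv x_n$ on $[a,b]$. We use
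induction on $b$. If $b=a$, take $\theta=\langle x_a\rangle\beta^{-a}$. Suppose
that $\theta$ works on $[a,b]$ and that the track continues to $b+1$. Both
$\theta\beta^{b+1}$ and $x_{b+1}$ solve $qx=px_b$ in $\T$, so they differ by a
multiple of $1/q$. Adding $jq^b/p^a$ to $\theta$, with $j\in\Z$, changes nothing
on $[a,b]$ and adds $jp^{b+1-a}/q$ at time $b+1$. As $p$ and $q$ are coprime,
some $j$ cancels the difference.

For item~2, let $\gamma=b-a$. For $j\in\Z$, consider the track
$x_n=(\langle y\rangle+j)\beta^{n-b}\bmod1$. It ends at $y$ and starts at
$\langle y\rangle\beta^{-\gamma}+jq^\gamma/p^\gamma$. As $j$ varies, these
starting points form a coset of $p^{-\gamma}\Z/\Z$. Such a coset meets every open
arc of length greater than $p^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
Let $\Theta_j$ be the arithmetic progression that item~1 of
Lemma~\ref{lem:track} provides for $x^j$. Its common difference is
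$\Delta_j=q^{b_j-a_j}\beta^{-a_j}$. Let $r_j=\eta\beta^{-b_j}$. Every $\xi$ within
distance $r_j$ of a point of $\Theta_j$ satisfies $\|\xi\beta^n-x^j_n\|\le\eta$
on $[a_j,b_j]$.

We have $r_j\le\Delta_j$, because $\eta\le1$ and $a_j\le b_j$. The hypothesis of
the lemma says that $2\Delta_{j+1}\le r_j$. Choose $\theta_0\in\Theta_0$ as large
as desired. Given $\theta_j$, choose $\theta_{j+1}\in\Theta_{j+1}$ within
distance $\Delta_{j+1}$ of $\theta_j$. Then
\[
  |\theta_{j+1}-\theta_j|+r_{j+1}\le2\Delta_{j+1}\le r_j .
\]
So the closed intervals $[\theta_j-r_j,\theta_j+r_j]$ are nested, and their common
point is the required $\xi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signal}]
Let $\eta=1/16$. Choose integers $R>H\ge1$ with $\beta^H\ge32$ and
$\beta^{R-H}\ge32q^H$. Call $1/4$ the \emph{target} of bit $0$, and $3/4$ the
target of bit $1$. A point of $\T$ at distance less than $1/4$ from a target has
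the corresponding bit. Applying Lemma~\ref{lem:splice} to one-point windows gives
the following.
\begin{itemize}
\item[($*$)] Given an increasing sequence of times, consecutive ones at least $H$
  apart, some positive real has arbitrarily prescribed bits at all these times.
\end{itemize}

We first build a clock. Let $r\ne r'$ be residues modulo $R$. We claim that there
is a real $\chi_{r,r'}>0$ whose orbit has bit $0$ at all times $n\ge0$ with
$n\equiv r$, and bit $1$ at all times $n\ge0$ with $n\equiv r'$. If any two of
these times are at least $H$ apart, this follows from ($*$).

Otherwise there are $a\le0$ and $1\le\gamma<H$ such that all these times are
endpoints of the windows $[a+jR,\,a+jR+\gamma]$, $j\ge0$, each of which has one
endpoint in each of the two residue classes. Since $p\ge3$, we have
$p^{-\gamma}<3/8$. By item~2 of Lemma~\ref{lem:track}, each window carries a track
that ends at the target of the bit required there, and starts at distance less
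than $3/16$ from the target of the bit required there. Moreover
$\eta\beta^{R-\gamma}\ge2q^\gamma$, so Lemma~\ref{lem:splice} applies. As
$3/16+\eta=1/4$, the claim follows.

The bits of the clock determine the time modulo $R$. Indeed, $n\bmod R$ is the
only residue $r$ such that $\chi_{r,r'}\beta^n$ has bit $0$ for all $r'\ne r$.
Any other residue $r$ fails this test for $r'=n\bmod R$.

Now let $v_0v_1\cdots$ be given. For each residue $r$ and each $v\in V$, use
($*$) to obtain a real $\mu_{r,v}>0$ whose bit at any time $n\ge0$ with
$n\equiv r$ is $1$ exactly when $v_n=v$. Let $w$ consist of all the
$\chi_{r,r'}$ and $\mu_{r,v}$, so that $\nu=R(R-1)+R|V|$. The map $f$ first finds
the unique $r$ for which all bits $\chi_{r,r'}$ are $0$. It then returns the
unique $v$ for which the bit $\mu_{r,v}$ is $1$. On bit vectors for which either
step fails, it returns a fixed element of $V$. The map $f$ does not depend on the
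sequence, and $f(\dig_2(w\beta^n))=v_n$ for all $n\ge0$.
\end{proof}

\section{Proof of Proposition~\ref{pro:upper}}\label{app:upper}

\begin{proof}
Let $S\subseteq\T^d$ be the union, over $D\in P$, of the closed boxes
$\prod_i[D_i/m,(D_i+1)/m]$. For integers $A\ge1$ and $N\ge0$, let
\[
  Z_{A,N}=\{\xi\in[1,A]^d : \xi\beta^n\bmod1\in S\text{ for all } 0\le n\le N\}.
\]
This set is a computable finite union of closed rational boxes, so its emptiness
is decidable. We show that $(d,m,P)$ has a solution if and only if there is $A$
such that $Z_{A,N}\ne\emptyset$ for all $N$.

($\Rightarrow$) If $\xi$ is a solution, then so is $\xi\beta^{n}$ for every
$n\ge0$. We may therefore assume that $\xi\in[1,A]^d$ for some $A$. Then
$\xi\in Z_{A,N}$ for all $N$.

($\Leftarrow$) The sets $Z_{A,N}$ are compact and decrease with $N$, so they have
a common point $\xi$. By item~2 of Lemma~\ref{lem:rigid}, there is $n_0$ such that
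no coordinate of $\xi\beta^n$ is a multiple of $1/m$ for $n\ge n_0$. For these
$n$, the point $\xi\beta^n$ lies in the interior of one of the boxes that make up
$S$, so its digit vector is in $P$. Hence $\xi\beta^{n_0}$ is a solution.
\end{proof}

\end{document}
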